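# Straight-line Drawability of a Planar Graph Plus Two Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which topological graphs made of a plane graph and two further edges can be redrawn with straight lines. Such a graph is drawable if and only if the two edges can be prolonged to pseudolines so that one explicit kind of obstruction does not arise. For given pseudolines, this condition can be tested in polynomial time. Choosing the pseudolines is hard: we prove that straight-line drawability of a planar graph plus two edges is NP-complete, both on the plane and on the sphere.

## 1 Introduction

This paper studies straight-line drawings of *2-skew* graphs. A topological graph is *$k$-skew* if all its crossings disappear when at most $k$ suitable edges are deleted.

Eades, Hong, Liotta, Katoh and Poon [6] characterized the 1-skew graphs whose embedding on the sphere can be realized with straight lines, and gave a linear-time test. They noted that their condition is not sufficient for two edges, and asked for a characterization when $k>1$. The question reappears as Problem 9 in the survey [4]. For arbitrary topological graphs no efficiently checkable certificate is expected, because Mnëv's theorem [9] makes drawability complete for the existential theory of the reals.

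We settle the case $k=2$, with the following results.

- We characterize the plane graphs that can be straightened together with two crossing pseudolines, and test the condition in polynomial time (Theorem 1).
- We deduce a combinatorial characterization of the drawable 2-skew graphs (Theorem 2).
- We prove that drawability of 2-skew graphs is NP-complete (Theorem 3). Thus, unless P = NP, the test of [6] has no polynomial-time analogue for any $k>1$.

The closest earlier work concerns *aligned graphs*, which are plane graphs given together with pseudolines. One pseudoline can always be straightened with the graph [3, 8]. Mchedlidze, Radermacher and Rutter [8] began the study of several pseudolines. Radermacher, Rutter and Stumpf [10] gave further sufficient conditions and a non-drawable example with two pseudolines. Their argument multiplies inequalities around the four quadrants, and our proof of necessity builds on that idea. Our proof of sufficiency uses Floater's version [7] of Tutte's embedding theorem.

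In other directions, Thomassen [11] characterized the drawable graphs with at most one crossing per edge. Arroyo, Bensmail and Richter [1] characterized pseudolinear drawings, and Di Giacomo et al. [5] drew $k$-skew graphs with few bends.

Section 2 fixes terminology. Section 3 proves the characterization and Section 4 proves NP-completeness. Remarks and open problems are in Sections 5 and 6.

## 2 Preliminaries

Graphs are simple, and topological graphs satisfy the usual non-degeneracy conditions [6]. A topological graph in the plane is *drawable* if a homeomorphism of the plane makes all its edges straight. A topological graph on the sphere is drawable if it is drawable for some choice of the external face.

**Aligned graphs.** Up to homeomorphism, two crossing pseudolines are the coordinate axes. Let $o$ be the origin, and let the *rays* $\rho_0,\dots,\rho_3$ be the open half-axes in counterclockwise order, starting with the positive $x$-axis. Let $Q_i$ be the open quadrant between $\rho_i$ and $\rho_{i+1}$. These indices are taken modulo 4. The *height* of a point of a ray is its distance from $o$, and the words "higher" and "lower" refer to height.

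An *aligned graph* is a plane graph with two properties:

- No edge has $o$ in its interior.
- Each closed edge either lies in a closed half-axis, or meets each axis in at most one point, which is an endpoint or a proper crossing.

It is *drawable* if its edges are made straight by a homeomorphism that maps each ray to itself.

Let $G$ be a topological graph such that $G-\{e_1,e_2\}$ is plane. An *alignment* of $G$ is an aligned graph obtained from $G-\{e_1,e_2\}$ by a homeomorphism that takes $e_1$ into the $x$-axis and $e_2$ into the $y$-axis.

**Lemma 1.** *$G$ is drawable if and only if it has a drawable alignment.*

*Proof.* A straight-line drawing of $G$ can be perturbed into general position, and an affine map then gives a straight-line alignment. Conversely, straightening an alignment keeps $e_1$ and $e_2$ on the axes. ∎

**Barriers.** In an aligned graph, a *crossing* is a point where an edge properly crosses a ray. The *candidates* of a crossing on $\rho_i$ are the ends of its edge that lie in $Q_{i-1}\cup Q_i$. We also call it a crossing *of* these vertices.

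An edge is *long* if it meets two rays. These rays are $\rho_i$ and $\rho_{i+1}$ for some $i$, and we say that the edge *spans* $Q_i$. Any other edge with a crossing is *short*. A crossing has one candidate if its edge is long, and two if its edge is short.

A vertex of $Q_i$ is *two-sided* if it has crossings on both $\rho_i$ and $\rho_{i+1}$. The *barriers* of $Q_i$ are the long edges spanning $Q_i$ and the two-sided vertices of $Q_i$. Each such vertex is taken together with its edges, up to its crossings. Barriers are disjoint within $Q_i$, so they occur in the same order along both rays. We write $\beta<\beta'$ if $\beta$ is the lower one.

**Rings.** Let $v,w$ be two-sided vertices in adjacent quadrants. An edge $f$ at $v$ *covers* $w$ if it crosses their common ray higher than every crossing of $w$. The order of barriers gives two facts, which we use freely.

- If $f$ covers $w$, then $f$ covers every $w'<w$. Moreover, $w$ is covered by every edge that crosses the same ray from a vertex $v'>v$.
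- A long edge $f$ covers $w$ exactly when $w<f$. A short edge $vb$ with $b$ two-sided covers $w$ exactly when $w<b$.

A *positive ring* consists of two-sided vertices $v_i\in Q_i$ and edges $f_i$ at $v_i$, for $i=0,\dots,3$, such that $f_i$ covers $v_{i+1}$. In a *negative ring*, $f_i$ covers $v_{i-1}$ instead. Reflection exchanges the two kinds. We denote a ring by its list of vertices. When a list mixes vertices from several rings, each vertex keeps its edge.

## 3 Straight-line drawability with two pseudolines

We mark two-sided vertices in rounds.

- In round 0, mark each two-sided vertex of $Q_{i+1}$ that is an end of a long edge spanning $Q_i$.
- Call a positive ring *critical* if its four vertices are marked and at least three of its edges are long. In each later round, for every critical ring with a short edge $f_i$, mark the end of $f_i$ in $Q_{i+1}$ if it is two-sided.

Stop when no new vertex is marked. An *obstruction* is a critical ring with four long edges, either in the graph or in its mirror image.

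We also use a complementary notion. An *ownership* gives each crossing to one of its candidates. A vertex is *double* if it owns crossings on two rays. A ring is *locked* if each $v_i$ is double and owns the crossing by which $f_i$ covers the next vertex.

**Theorem 1.** *For an aligned graph, the following are equivalent, and can be tested in polynomial time.*

1. *The graph is drawable.*
2. *It has no obstruction.*
3. *It has an ownership with no locked ring.*

With Lemma 1 this gives our characterization.

**Theorem 2.** *A 2-skew topological graph is drawable if and only if it has an alignment with no obstruction.*

There are polynomially many rings, so condition 2 can be tested in polynomial time. The equivalence is proved in five steps.

- **Necessity** (3.1): condition 1 implies condition 2.
- **Choice of owners** (3.2): condition 2 implies condition 3.
- **Augmentation** (3.3): to derive condition 1 from condition 3, we may assume that the graph is a triangulation.
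- **Rescaling** (3.4): it suffices to put each inner vertex inside the convex hull of its neighbours and $o$, without regard to planarity.
- **Computing the points** (3.5 and 3.6): an inward sweep of the rays yields such positions.

### 3.1 Necessity

For a point $v\in Q_i$, let $A(v)$ and $B(v)$ be its coordinates in the directions of $\rho_i$ and $\rho_{i+1}$. Put $\sigma(v)=B(v)/A(v)$. A straight-line aligned graph has three elementary properties.

- **(G1)** If a long edge $f$ meets $\rho_i,\rho_{i+1}$ at heights $p,q$, and $v<f$, then $A(v)/p+B(v)/q<1$.
- **(G2)** If a long edge at $v\in Q_i$ crosses $\rho_{i+1}$ at height $q$ and covers $w\in Q_{i+1}$, then $A(w)<q<B(v)$.
- **(G3)** If a line meets $\rho_i,\rho_{i+1}$ at heights $p,q$ and contains $w\in Q_{i+1}$, then $\sigma(w)<p/q$.

**Lemma 2.** *A straight-line aligned graph has no obstruction.*

*Proof.* Suppose there is one. After a reflection, it lies in the graph itself. By (G2), the product of $\sigma$ over the vertices of any obstruction exceeds 1. We prove the opposite inequality for a suitable obstruction.

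Give weight $4^j$ to a vertex first marked in round $j$. The weight of a critical ring is the total weight of its vertices.

Fix a *witness* edge for each marked vertex $b$. If $b$ has weight 1, take a long edge that caused its marking. Otherwise let $P(b)$ be a lightest critical ring whose short edge marks $b$, and take that short edge. The ring $P(b)$ weighs at most as much as $b$, so any three of its vertices together weigh less than $b$.

Call a critical ring $R$ *reduced* if

$$\text{every critical ring lighter than } R \text{ has a short edge that is not an edge of } R.\tag{$*$}$$

A lightest obstruction is reduced. If $b$ has weight greater than 1 and lies on a reduced ring, then $P(b)$ is lighter than that ring and is also reduced.

We show by induction on weight that every reduced ring $R=(z_0,z_1,z_2,z_3)$ satisfies $\prod\sigma(z_i)<1$. Let $g_i$ be its edges, and let $r_i$ be the height at which the witness of $z_i$ crosses $\rho_i$. It suffices to prove $\sigma(z_{i+1})<r_i/r_{i+1}$ for every $i$. By symmetry, take $i=0$.

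If $z_1$ has weight 1, its witness spans $Q_0$. This witness is lower than $z_0$, because $g_0$ covers $z_1$. So it meets $\rho_0$ below height $r_0$, and (G3) applies.

Otherwise write $P(z_1)=(v_0,v_1,v_2,v_3)$, with edges $f_i$. Here $f_0=v_0z_1$ is short, the other edges are long, and $v_1<z_1$. We establish three facts.

*(a) We have $f_3<z_0$ and $f_1<z_2$.* If $f_3$ covered $z_0$, the ring $(z_0,v_1,v_2,v_3)$ would violate $(*)$. If $f_1$ covered $z_2$, the ring $(z_0,v_1,z_2,z_3)$ would violate $(*)$.

*(b) The vertex $z_0$ has weight 1.* Suppose not, and write $P(z_0)=(y_0,y_1,y_2,y_3)$, with edges $h_i$. Then $h_3=y_3z_0$ and $y_0<z_0$.

The long edge $h_0$ does not cover $z_1$, since otherwise $(y_0,z_1,z_2,z_3)$ would violate $(*)$. Hence $h_0$ crosses $\rho_1$ below $f_0$. So $y_0\le v_0$, and $f_3$ covers $y_0$.

By (a), $h_3$ crosses $\rho_0$ above $f_3$. So $y_3\ge v_3$, and $h_2$ covers $v_3$. Now $(y_0,y_1,y_2,v_3)$ is an obstruction lighter than $R$, contradicting $(*)$.

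*(c) Some long edge $h$ spanning $Q_1$ satisfies $v_1<h<z_1$.* By (a), the witness of $z_2$ crosses $\rho_2$ above $f_1$. It also crosses below $g_1$. If it is long, it serves as $h$.

Otherwise write $P(z_2)=(y_0,y_1,y_2,y_3)$, with edges $h_i$ and $h_1=y_1z_2$. Then $v_1\le y_1<h_0$. If $h_0$ covered $z_1$, the ring $(y_0,z_1,y_2,y_3)$ would violate $(*)$. So $h_0$ serves as $h$.

Now put $A_i=A(v_i)$ and $B_i=B(v_i)$. By (c) and (G1), $A_1<r_1$. By (G2), $A_2<B_1$ and $A_0<B_3$.

By (a) and (b), the witness of $z_0$ spans $Q_3$ above $v_3$, as does $f_2$. The lower of these two edges meets $\rho_3$ below height $B_2$ and meets $\rho_0$ at height at most $r_0$. So (G1) gives

$$\frac{A_3}{B_2}<1-\frac{B_3}{r_0}<1-\frac{A_0}{r_0}.$$

The induction hypothesis for $P(z_1)$ now yields

$$1>\frac{B_0}{A_1}\cdot\frac{B_1}{A_2}\cdot\frac{B_2}{A_3}\cdot\frac{B_3}{A_0}>\frac{B_0/r_1}{1-A_0/r_0}.$$

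Thus $A_0/r_0+B_0/r_1<1$. The line of $f_0$ passes through $v_0$ and meets $\rho_1$ at height $r_1$. It therefore meets $\rho_0$ below height $r_0$, and (G3) gives $\sigma(z_1)<r_0/r_1$. ∎

### 3.2 Choice of owners

**Lemma 3.** *If there is no obstruction, then some ownership has no locked positive ring.*

*Proof.* Consider a short edge crossing $\rho_i$. Give its crossing to its end in $Q_i$ if it belongs to a critical ring, and to its end in $Q_{i-1}$ otherwise. Every double vertex is then marked. Hence every locked positive ring has at least two short edges.

We show how to unlock a positive ring without locking a new one. Repeating this step proves the lemma. All rings below are positive.

Let $v_i$ be the highest vertex of $Q_i$ that lies on a locked ring. Let $f_i$ be the edge of the highest crossing that $v_i$ owns on $\rho_{i+1}$. These vertices and edges form a locked ring. After a rotation, $f_0$ and $f_j$ are short for some $j\in\{1,2\}$. Let $b\in Q_1$ and $b'\in Q_{j+1}$ be their other ends.

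Giving the crossing of $f_0$ to $b$ unlocks this ring. Suppose that it locks a new ring. That ring has the form $(z_0,b,z_2,z_3)$, and $b$ was not double before the change. We have $b>v_1$, and $z_0>v_0$ by the choice of $f_0$.

Suppose that giving the crossing of $f_j$ to $b'$ instead also locks a new ring. Denote its vertices other than $b'$ by $y_i$. Then $b'$ was not double, $b'>v_{j+1}$ and $y_j>v_j$.

Before either change, all the $y_i$ and $z_i$ are double and own their covering crossings. In particular, $y_1\ne b$ and $z_{j+1}\neq b'$. One of the following rings is therefore already locked:

- if $y_1<b$, the ring $(v_0,y_1,\dots,y_j,v_{j+1},\dots,v_3)$;
- if $z_{j+1}<b'$, the ring $(z_0,v_1,\dots,v_j,z_{j+1},\dots,z_3)$;
- otherwise, $(y_0,y_1,z_2,y_3)$ when $j=1$, and $(y_0,y_1,z_2,z_3)$ when $j=2$.

These rings contain $y_j>v_j$, $z_0>v_0$ and $y_1>v_1$, respectively. Each case contradicts the choice of the $v_i$. So one of the two changes locks no new ring. ∎

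**Lemma 4.** *If there is no obstruction, then some ownership has no locked ring.*

*Proof.* Take a positive ring with vertices $v_i$ and edges $f_i$, and a negative ring with vertices $u_i$ and edges $g_i$. If $u_i\ge v_i$, then $g_{i+1}$ crosses $\rho_{i+1}$ above $f_i$, and hence $u_{i+1}>v_{i+1}$. So either $u_i>v_i$ for all $i$, or $u_i<v_i$ for all $i$.

On $\rho_{i+1}$, whether the positive ring is locked depends only on the crossings of $f_i$ and of $v_{i+1}$. For the negative ring, it depends only on those of $g_{i+1}$ and of $u_i$. In both cases above, one of these two sets lies strictly higher than the other.

Thus no crossing matters to rings of both kinds. Use the ownership of Lemma 3 for the crossings that matter to positive rings. For all other crossings, use the ownership that Lemma 3 gives for the mirror image. ∎

### 3.3 Augmentation

**Lemma 5.** *An aligned graph satisfying condition 3 is contained in an aligned graph $T$ satisfying condition 3 in which $o$ is a vertex, all inner faces are triangles, and the external face is bounded by a quadrilateral with one vertex on each ray.*

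*Proof.* Add the quadrilateral, and add $o$ if it is not a vertex.

Along each side of a long edge $ab$, except in the external face, add a thin triangle $abm$. Put the new vertex $m$ in the quadrant spanned by $ab$. Neither new edge is long. Each new crossing lies next to a crossing of $ab$, and we give it the same owner. This changes neither the double vertices nor the covering between them by owned crossings. So no ring is locked.

Vertices and crossings divide the rays into segments. Consider a bounded segment that is not an edge and is not inside a thin triangle. Put a new edge with two new vertices in its middle, one vertex for each end of the segment.

- If that end is a vertex, join the new vertex to it along the ray.
- If that end is a crossing, its edge is short. Join the new vertex to both ends of this edge, forming a triangular face.

Every inner face that meets an axis is now a triangle. Triangulate the remaining inner faces, using enough new vertices that the graph stays simple and every added edge has a new end. These steps add no crossings. ∎

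From now on we work with $T$. The vertices on either open side of an axis induce a connected graph. Indeed, those lying in triangles that meet the axis are connected along it, and every component contains such a vertex. Also, an inner vertex on an axis has neighbours on both sides of that axis.

### 3.4 Rescaling

We use the following theorem of Floater [7]. Map the boundary vertices of a triangulated disk, in order, to the corners of a strictly convex polygon. If every inner vertex is mapped to a convex combination of all its neighbours with positive coefficients, then the resulting straight-line drawing is an embedding.

**Lemma 6.** *Suppose that each vertex $v$ of $T$ is given a point $p_v$ in its own quadrant or ray, with $p_o=o$. Suppose that every inner vertex satisfies*

$$p_v=\sum_{u\sim v}w_{vu}\,p_u,\qquad w_{vu}>0,\qquad \sum_{u\sim v}w_{vu}<1.\tag{1}$$

*Then $T$ is drawable.*

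*Proof.* Set $h_v=1$ at the outer vertices, and solve $h_v=\sum_{u\sim v} w_{vu}h_u$ at the inner vertices. The row sums are less than 1 and $T$ is connected, so there is a unique solution and it is positive. The points $q_v=p_v/h_v$ satisfy

$$q_v=\sum_{u\sim v}\frac{w_{vu}h_u}{h_v}\,q_u .$$

These are convex combinations with positive coefficients, so the points $q_v$ embed $T$.

Each vertex keeps its position relative to the axes. Hence each axis meets the same vertices, edges and triangles as before, in the same order. The axes meet only at the vertex $o$, so the new drawing is equivalent to $T$ as an aligned graph. ∎

Note that (1) holds whenever $p_v$ is interior to the convex hull of $o$ and the points of the neighbours of $v$.

### 3.5 Sweeping the rays

Fix an ownership with no locked ring. We classify the vertices other than $o$ that are not double.

- A vertex on a ray is *attached* to that ray.
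- A vertex with a crossing is *attached* to one ray on which it has a crossing. If it owns a crossing, we choose the ray of that crossing.
- Every remaining vertex is *free*.

The *stops* of a ray are its vertices and crossings. Let $v$ be an inner vertex that is attached to $\rho$, or is double with crossings on $\rho$. The *cap* of $v$ on $\rho$ is the next stop above the highest crossing of $v$, or above $v$ itself if $v\in\rho$. Since $T$ is triangulated, a cap is a neighbour of $v$ or a crossing of an edge between two neighbours of $v$.

A crossing is *heavy* if no candidate is attached to its ray. The owner of a heavy crossing is double.

The sweep *passes* the stops of each ray from highest to lowest. The *pointer* of a ray is its highest unpassed stop. The sweep also *places* the attached and double vertices. A double vertex is *open* from its placement until it is *closed*. We apply the following rules as long as possible.

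1. Place a vertex once all its caps have been passed. Outer vertices have no caps.
2. Pass a vertex once it is placed.
3. Pass a crossing that is not heavy once its candidates attached to that ray are placed.
4. Pass a heavy crossing of an edge $ab$ with owner $a$ if $a$ is closed, or if $a$ is open and $b$ is placed.

When no rule applies, we close all open vertices simultaneously. We may close them *downward* if every open vertex $a\in Q_i$ has all its crossings on $\rho_{i+1}$ passed. We may close them *upward* if the same holds on $\rho_i$.

**Lemma 7.** *The sweep can be completed, so that all stops are passed and all double vertices are closed.*

*Proof.* Suppose that no rule applies and some ray $\rho$ is unfinished. Its pointer is a heavy crossing, say of an edge $ab$ with owner $a$. We define an adjacent ray $\rho'$ and a barrier $\beta$ between $\rho$ and $\rho'$ that contains this pointer.

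- *Type I: $a$ is unplaced.* Let $\rho'$ be the other ray of $a$, and let $\beta=a$. The cap of $a$ on $\rho'$ is unpassed, so the pointer of $\rho'$ is higher than $\beta$.
- *Type II: $a$ is open and $b$ is unplaced.* Let $\rho'$ be the ray next to $\rho$ on the side of $b$.
  - If $ab$ is short, then $b$ is double or attached to $\rho'$, and its cap on $\rho'$ is unpassed. Let $\beta=b$. Again the pointer of $\rho'$ is higher than $\beta$.
  - If $ab$ is long, let $\beta=ab$. Its stop on $\rho'$ is unpassed. Either the pointer of $\rho'$ is higher than $\beta$, or it is that stop and has type I with owner $b$.

We say that $\rho$ *waits for* $\rho'$. The ray $\rho'$ is unfinished, so it waits too. In the very last subcase it waits for the ray opposite to $\rho$. In every other case, two rays waiting for each other would give two barriers, each higher than the other. Hence the four rays wait cyclically. By symmetry, assume that each $\rho_{i+1}$ waits for $\rho_i$, at a barrier $\beta_i$ of $Q_i$.

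If all four pointers had type I, the $\beta_i$ would form a locked positive ring. So some pointer has type II.

Let $a\in Q_i$ be open. Then $a\ne\beta_i$. If $a<\beta_i$, the cap of $a$ on $\rho_i$ would be unpassed. So $a>\beta_i$, and all crossings of $a$ on $\rho_{i+1}$ have been passed. We may therefore close downward, after which rule 4 passes the pointer of type II.

When all stops are passed and all vertices are placed, close the remaining open vertices downward. ∎

### 3.6 Computing the points

Direct each long edge between double vertices counterclockwise. A directed cycle would be a simple closed curve winding at least twice around $o$, which is impossible. So there are integers $\lambda(v)$ that strictly decrease along these edges.

List the placements and closings in the order in which they occur. Give them numbers $M_1\gg M_2\gg\dots\gg1$, each sufficiently large in terms of $\lambda$ and all later numbers. Then choose $\varepsilon>0$ sufficiently small. Put $p_o=o$, and define the other points as follows.

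- A double vertex placed at $M$ and closed at $M'$ gets $A=M$. It gets $\sigma=2^{\lambda(v)}M'$ if it was closed upward, and $\sigma=2^{\lambda(v)}/M'$ if downward.
- An attached vertex placed at $M$ gets coordinate $M$ along its ray. If it is not on the ray, its distance from that axis is $\varepsilon^{d(v)}$. Here $d(v)\ge1$ is its graph distance, within its open half-plane, from the outer vertex of that half-plane.
- A free vertex gets one half of the average of the points of its neighbours. This linear system has a unique solution.

The neighbours of a free vertex lie in the closure of its quadrant. By induction on $d$, a vertex at distance $d$ from the outer vertex within an open half-plane lies at distance $\Omega(\varepsilon^d)$ from the bounding axis, on the correct side. So every point is in its own quadrant or ray. All points stay bounded as $\varepsilon\to0$.

**Lemma 8.** *If a long edge is directed from a double vertex $a$ to a double vertex $b$, then $\sigma(p_a)\ge2\sigma(p_b)$.*

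*Proof.* If the two are closed together, this follows from the choice of $\lambda$.

Suppose that $a$ is closed first. If it were closed downward, its crossing on this edge would have been passed while $a$ was open. By rule 4, $b$ would then be placed, and so closed no later than $a$. Hence $a$ is closed upward, and the claim follows. Symmetrically, if $b$ is closed first, then it is closed downward. ∎

Join the points $p_v$ by segments, ignoring planarity. Each stop then corresponds to a point on its axis.

**Lemma 9.** *Every stop lies on its own ray. The height of each cap of $v$ is more than twice the coordinate of $p_v$ along that ray.*

*Proof.* A vertex is placed only after its caps are passed. So it suffices to bound the height of each stop from below by $M/K$, where $M$ belongs to an event before the stop is passed and $K$ depends only on $\lambda$ and on numbers later than $M$. This is clear when the stop is a vertex.

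Consider a crossing of an edge $ab$ with a ray $\rho$. Let $a$ be a candidate attached to $\rho$ if there is one, and the owner otherwise. Choose coordinates in which $\rho$ is the positive $y$-axis, $p_a=(x_a,y_a)$ and $p_b=(-x_b,y_b)$, with $x_a,x_b,y_a>0$. The height of the crossing is

$$\frac{y_ax_b+y_bx_a}{x_a+x_b}.$$

If both ends are attached to $\rho$, this is at least $\min(y_a,y_b)$, and rule 3 gives the bound. Otherwise $b$ is double or attached to a ray perpendicular to $\rho$. Then $x_b\ge1$, and $x_b$ does not depend on $\varepsilon$. If $a$ is attached to $\rho$, the height tends to $y_a$ as $\varepsilon\to0$, and rule 3 again applies.

It remains to treat a heavy crossing. Here $y_b>0$, or $y_b\to0$, or Lemma 8 gives $|y_b|x_a\le y_ax_b/2$. So the height is at least

$$\tfrac14\min\bigl(y_a,\;x_b\,y_a/x_a\bigr).$$

The term $y_a$ has the required form, because $a$ was placed before the crossing was passed. For the second term there are two cases.

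- If $a$ was open at the passing, then $b$ was placed before both the passing and the closing of $a$. Take $M$ to be the number of the placement of $b$.
- If $a$ had been closed, at $M'$, then this crossing was unpassed at the closing. The direction of the closing therefore gives $y_a/x_a=2^{\pm\lambda(a)}M'$. Take $M=M'$. ∎

We can now verify (1) for every inner vertex $v$. Each cap of $v$ lies in the convex hull of the neighbours of $v$.

- A free vertex satisfies (1) by definition.
- A double vertex is interior to the triangle formed by $o$ and its two caps, by Lemma 9.
- A vertex on a ray lies strictly between $o$ and its cap, and has neighbours on both sides of the axis.
- The convex hull of the neighbours of $o$ contains the lowest stop of each ray, so it has $o$ in its interior.
- Let $v$ be attached but not on a ray, and let $c$ be the point of its cap. It has a neighbour $u$ on the same side of the axis, at distance $\Omega(\varepsilon^{d(v)-1})$ from it. Then $p_v=\alpha c+\gamma p_u$, where $0<\gamma=O(\varepsilon)$ and $0<\alpha\le\frac12+O(\varepsilon)$. So $p_v$ is interior to the triangle with corners $o$, $c$ and $p_u$.

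By Lemma 6, $T$ is drawable. This completes the proofs of Theorems 1 and 2.

## 4 Complexity of choosing the pseudolines

**Theorem 3.** *Deciding whether a 2-skew topological graph is drawable is NP-complete, on the plane and on the sphere. On the plane, this holds even when the graph is a disjoint union of paths.*

An alignment is described by a plane map of polynomial size, since each line meets each other edge at most once. Theorem 2 therefore puts the problem in NP. On the sphere, we also guess the external face.

For hardness we use planar monotone 3-SAT, which de Berg and Khosravi [2] proved NP-complete. The variables $x_1,\dots,x_n$ are disjoint intervals on a horizontal line. Each clause has only positive or only negative literals. It is drawn as a horizontal segment, above or below the line respectively, with vertical legs to its variables and no crossings. We may assume that the clauses have distinct heights.

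The *range* of a clause is the interval of indices from its first to its last variable. Since no leg crosses a clause, we have the following property.

**(P)** Among the clauses of one sign whose range contains $j$, those that contain the variable $x_j$ are nearer to the line than the others.

### 4.1 The construction

Let $e_2$ be a very long segment of the $y$-axis centred at $o$. Let $e_1$ run along the $x$-axis from far to the left up to $(\frac12,0)$. An alignment can then choose the course of $\rho_0$ through the right half-plane $H$, while the other three rays are prescribed.

For $s\ge1$, *track $s$* is the spiral with radius $s+\varphi$ and angle $\pi/2+2\pi\varphi$, for $0\le\varphi\le1$. It passes through $Q_1$, $Q_2$ and $H$, and then continues as track $s+1$. We write $(Q,s)$ for a vertex on track $s$ in the region $Q$, and call $s$ its *position*.

Each path below follows one spiral, and we list only its inner vertices. Its first and last edges follow the spiral for another half turn and end in leaves. The fractional part of its positions is its *level*. All levels will be distinct, so the paths are disjoint.

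**Clause paths.** Give the positive clauses levels in $(\frac14,\frac12)$, increasing with their distance from the variable line. Give the negative clauses levels in $(\frac12,1)$, decreasing with that distance.

A clause with level $\ell$ and range $[a,b]$ is *present* in the *turns* $t=2a,\dots,2b$. Its path starts with $(Q_3,2a-1+\ell)$. In each turn $t$ in which it is present, the path has the vertices $(Q_1,t+\ell)$, $(Q_2,t+\ell)$ and $(H,t+\ell)$. The very last of these is put in $Q_0$.

**Guards.** Choose $0<\mu_2<\nu_2<\mu_3<\nu_3<\dots<\nu_{2n}<\frac14$. For $t=2,\dots,2n$, choose $\alpha_t\in(\frac14,\frac12)$ and $\gamma_t\in(\frac12,1)$ as follows.

- For odd $t$, all clause levels lie between $\alpha_t$ and $\gamma_t$.
- For $t=2j$, the present clauses with level below $\alpha_t$ are exactly those containing the literal $x_j$. Those with level above $\gamma_t$ are exactly those containing $\neg x_j$. This is possible by (P).

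Take $\delta>0$ smaller than every gap between these numbers, the clause levels, $\frac12$ and $1$. For each $t$, add six paths:

| Paths | Inner vertices |
|---|---|
| one path | $(Q_2,t+\mu_t)$, $(Q_0,t+\mu_t)$ |
| one path | $(Q_3,t+\nu_t)$, $(Q_1,t+1+\nu_t)$ |
| two paths, one vertex each | $(Q_0,t+\alpha_t)$ and $(Q_3,t+\alpha_t+\delta)$ |
| two paths, one vertex each | $(Q_0,t-1+\gamma_t)$ and $(Q_3,t-1+\gamma_t+\delta)$ |

These inner vertices are the *guards*. The resulting graph $G$ is 2-skew and can be built in polynomial time.

Consider any alignment of $G$. Each inner vertex that we put in $Q_0$ or $Q_3$ has an edge crossing $e_1$, so it stays in that quadrant. Consequently all edges at guards are long, and guards are double in every ownership. Each remaining inner vertex in $H$ can independently be made to lie in $Q_3$ or in $Q_0$.

The inner vertices in $H$, with their edges, form nested arcs across $H$. The ray $\rho_0$ meets each arc once, in order of position. Thus two-sided vertices in the quadrants $Q_i$, with positions $s_i$, form a positive ring exactly when

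$$s_1>s_2>s_3>s_0>s_1-1.\tag{2}$$

A negative ring would reverse all these inequalities, so there is none.

### 4.2 Correctness

**Lemma 10.** *If $G$ is drawable, then the formula is satisfiable.*

*Proof.* By Lemma 1 and Theorem 1, some alignment has an ownership with no locked ring.

Follow a clause path from its first to its last inner vertex. Each edge crosses exactly one of $\rho_1,\rho_2,\rho_3$. The first of these crossings is owned by the later end of its edge, and the last by the earlier end. So some vertex owns two consecutive ones. No vertex is a candidate on both $\rho_3$ and $\rho_1$. Hence the path has a double vertex in $Q_1$ or $Q_2$.

Suppose $(Q_2,t+\ell)$ is double. If $\ell>\alpha_t$, then by (2) it forms a locked ring with the guards
$$(Q_1,t+1+\nu_t),\quad (Q_3,t+\alpha_t+\delta),\quad (Q_0,t+\alpha_t).$$
So $\ell<\alpha_t$. This means that $t=2j$ and the clause contains $x_j$.

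Suppose $(Q_1,t+\ell)$ is double. If $\ell<\gamma_t$, then it forms a locked ring with the guards
$$(Q_2,t+\mu_t),\quad (Q_3,t-1+\gamma_t+\delta),\quad (Q_0,t-1+\gamma_t).$$
So $\ell>\gamma_t$. This means that $t=2j$ and the clause contains $\neg x_j$.

Double clause vertices of both kinds cannot occur in the same turn $t$, because they would form a locked ring with $(Q_3,t+\nu_t)$ and $(Q_0,t+\mu_t)$. Set $x_j$ true exactly when a clause vertex in $Q_2$ is double in turn $2j$. This satisfies every clause. ∎

**Lemma 11.** *If the formula is satisfiable, then $G$ is drawable.*

*Proof.* Fix a satisfying assignment. For a positive clause of level $\ell$, *select* the vertex $(Q_2,2j+\ell)$, where $x_j$ is its first true literal. For a negative clause, select $(Q_1,2j+\ell)$, where $\neg x_j$ is its last true literal.

On each clause path, put the inner vertices of $H$ that precede the selected vertex in $Q_3$, and those that follow it in $Q_0$. Give the crossing of each short edge to the end nearer to the selected vertex along the path. The only double vertices in $Q_1\cup Q_2$ are then guards and selected vertices.

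Suppose that a locked ring has vertices $u\in Q_1$ and $w\in Q_2$, with positions $s_1$ and $s_2$. By (2), $s_1-1<s_2<s_1$. Also, the interval $I=(s_1-1,s_2)$ contains positions of inner vertices of both $Q_3$ and $Q_0$.

If $u$ is a guard, then $s_1=t+1+\nu_t$. No guard of $Q_2$ has its position in $(s_1-1,s_1)$. So $w$ is selected in turn $t=2j$, and $x_j$ is true. The inner vertices of $H$ with positions in $I$ belong to present clauses of level below $\alpha_t$. These clauses contain $x_j$, so their selected vertices occur no later than turn $t$. All these vertices of $H$ therefore lie in $Q_0$, a contradiction.

If $u$ is selected in turn $t=2j$, then $x_j$ is false. No vertex of $Q_2$ is selected in turn $t$ or $t-1$, so $s_2=t+\mu_t$. The inner vertices of $H$ with positions in $I$ belong to clauses that are present in turn $t$ and have level above $\gamma_t$. These clauses contain $\neg x_j$, so their selected vertices occur no earlier than turn $t$. All these vertices of $H$ lie in $Q_3$, again a contradiction.

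So no ring is locked, and $G$ is drawable by Theorem 1 and Lemma 1. ∎

This proves Theorem 3 on the plane.

For the sphere, add a triangle that crosses $e_2$ twice and encloses everything except the two end portions of $e_2$. A segment that crosses a triangle twice has both ends outside it. Hence every straight-line drawing of the new graph restricts to a drawing of $G$ with its original external face. Conversely, in the drawing given by Lemma 11 we can lengthen $e_2$ and add a large triangle. This completes the proof of Theorem 3.

## 5 Concluding Remarks

Theorem 3 shows that drawability is NP-hard for every fixed $k\ge2$. For $k=2$, Theorem 2 also gives a combinatorial certificate of polynomial size. Hence this case is not complete for the existential theory of the reals, unless that class equals NP.

The difficulty lies entirely in prolonging the two edges, since Theorem 1 tests any given prolongation efficiently. In our reduction three of the four ends already lie on the external face, so one undetermined ray is enough to make the problem hard.

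## 6 Open Problems

The two edges in our reduction cross, and the rest of the graph is sparse. Does the problem remain NP-complete when the two edges are disjoint, or when the graph is a maximal 2-skew graph?

We made no attempt to optimize the running time in Theorem 1 or the numbers in Section 3.6. Can aligned graphs be tested in linear time? Does every drawable 2-skew graph have a drawing whose coordinates need only polynomially many bits?
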